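\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\AG}{\mathcal{AG}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Testing Tensor Products of Algebraic Codes by Counting Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Garg, Sudan and Wu proved that the tensor product of two abstract algebraic geometry codes of length $n$, degree $\ell$ and genus $g$ is robustly testable when $n=\Omega((\ell+g)^2)$. We give a short proof of their theorem using elementary linear algebra. We restrict a tensor code to the entries where the decoded rows and the decoded columns disagree, and estimate the dimension of this restriction twice, by columns and by rows. The proof needs only $n\ge 100(\ell+g+1)$, so it also extends the theorem to constant rate, with the same axioms and the same robustness constant.
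\end{abstract}

\section{Introduction}

This paper is about the row/column test for the tensor product of two algebraic codes. We begin by recalling the test and the codes.

The tensor product of linear codes $C_1,C_2\subseteq\F_q^n$ is the space of $n\times n$ matrices with all rows in $C_1$ and all columns in $C_2$. To test a matrix, one reads a random row or column and measures its distance from the corresponding code. The product is ``robustly testable'' if the expected outcome is always at least a constant times the distance of the whole matrix from the product code (see Definition~\ref{def:robust}).

Garg, Sudan and Wu~\cite{GSW} analyzed this test for ``abstract algebraic geometry codes''. These are sequences of codes, indexed by a degree, that miss the Singleton bound by at most about $g$, the ``genus'', and in which degrees add when codewords are multiplied coordinate-wise (see Definition~\ref{def:ag}). No underlying curve is assumed. Their main theorem gives robustness in degree $\ell$ when $n=\Omega((\ell+g)^2)$. We give a simpler proof, which turns out to need only $n=\Omega(\ell+g)$ (see Theorem~\ref{thm:robust}).

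\subsection{Robustness of Algebraic Tensor Codes: Background and Earlier Proofs}

Ben-Sasson and Sudan~\cite{BSS} introduced robust testability of tensor products, and the notion later became an ingredient of asymptotically good locally testable codes and quantum LDPC codes~\cite{DELLM,PK}. Valiant~\cite{Val} showed that large distance alone does not imply it, so a proof has to use further structure, such as low-weight parity checks~\cite{DSW} or algebra.

For Reed-Solomon codes, robustness was proved by Arora and Safra~\cite{AS} for $n=\Omega(\ell^3)$, and by Polishchuk and Spielman~\cite{PS} for rates bounded below $1/2$. The latter proof starts from the matrices $R$ and $C$ obtained by decoding every row and every column. As in the Welch-Berlekamp decoder~\cite{WB}, it finds a low-degree ``error locator'' $E\neq0$ that vanishes wherever $R\ne C$, so that $N=ER=EC$ has low degree in both variables. The hard step is to divide $N$ by $E$, and this is done with resultants. Garg and Sengupta~\cite{GS} carry out the division for constant-rate codes on algebraic curves, using intersection theory on the product of two curves. Their theorem is the two-dimensional input to the recent work of Ding and Hsieh~\cite{DH} on products of three codes.

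Neither resultants nor surfaces are available for abstract codes. The proof in~\cite{GSW} instead builds $E$ and $N$ on a small sampled submatrix, propagates the identity $N=ER=EC$ to most of the matrix, and then divides on a second small submatrix where $E$ has no zero. Finding this second submatrix is what costs quadratic length. After three rounds of discarding rows or columns, the result is a codeword at distance $O(\sqrt\epsilon)$ from $R$, where $\epsilon$ is the distance between $R$ and $C$. A further argument improves this to $O(\epsilon)$.

\subsection{Counting Instead of Dividing}

Our proof does not choose an error locator, and so it has nothing to divide by. We discard a few rows and columns once, let $S$ be the set of remaining entries where $R\ne C$, and consider the space $W$ of restrictions to $S$ of \emph{all} tensor codewords of degrees $(a,b)$.

To see the idea, suppose that the codes are Reed-Solomon codes and that every row and column has exactly $t\le a$ points of $S$. By interpolation, a codeword that vanishes on the points of $S$ in $a+\ell+1$ columns vanishes on all of $S$, as long as $b+\ell+t$ is well below $n$. On the other hand, its values on the points of $S$ in $b+1$ rows can be chosen freely. Thus
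\[(b+1)\,t\;\le\;\dim W\;\le\;(a+\ell+1)\,t.\]
Taking $b>a+\ell$ forces $t=0$. The actual proof differs in two small ways. Rows and columns need not have equal weights, so we compare columns of weight at most $t$ with rows of weight at least $t$. Also, the genus costs a factor of $2$ in the lower bound, which we offset by increasing $b$.

Several ingredients are borrowed. Locating errors through the product property alone goes back to Pellikaan~\cite{Pel} and Duursma and K\"otter~\cite{DK}. The upper bound on $\dim W$ is a one-sided form of the propagation step in~\cite[Claims 3.3 and 3.4]{GSW}. Discarding rows and columns with many errors is standard (see~\cite{DSW,GSW}), and our closing count of errors and the passage to robustness follow~\cite{PS,GSW}. The set of all low-degree polynomials that vanish on a support is also used, in a different way, in the polynomial hulls of Chen, Huang, Liu and Tang~\cite{CHLT}. The new step, to our knowledge, is to replace division by the comparison of the two dimension bounds.

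\section{Definitions and Main Result}

We view vectors as functions on $[n]$ and matrices as functions on $[n]\times[n]$, and multiply them pointwise. Row $y$ of a matrix $F$ is $F(\cdot,y)$, and column $x$ is $F(x,\cdot)$. Normalized Hamming distance, between two words or from a word to a code, is written $\delta$. For a space $V$ of functions, $V|_T$ is the space of their restrictions to $T$. We put $(u\otimes v)(x,y)=u(x)v(y)$, and $C_1\otimes C_2$ is the span of the matrices $u\otimes v$ with $u\in C_1$ and $v\in C_2$. Equivalently, it consists of the matrices with rows in $C_1$ and columns in $C_2$. The next two definitions are those of~\cite{GSW}.

\begin{definition}[Abstract algebraic geometry codes]\label{def:ag}
The class $\AG(q,n,g)$ consists of the sequences $\C=(\C(0),\dots,\C(n))$ of linear codes in $\F_q^n$ such that:
\begin{enumerate}
\item[(1)] $\C(k)$ has dimension at least $k-g$ and minimum distance at least $n-k$;
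\item[(2)] (product property) if $u\in\C(j)$, $v\in\C(k)$ and $j+k\le n$, then $uv\in\C(j+k)$.
\end{enumerate}
\end{definition}

We always use the distance bound in the following form: two codewords of $\C(k)$ that agree in more than $k$ places are equal.

\begin{definition}[Robustness]\label{def:robust}
A pair $(C_1,C_2)$ of linear codes in $\F_q^n$ is $\rho$-robust if every $F\in\F_q^{n\times n}$ satisfies
\[\rho\cdot\delta(F,C_1\otimes C_2)\le\tfrac12\left[\delta(F,C_1\otimes\F_q^n)+\delta(F,\F_q^n\otimes C_2)\right].\]
\end{definition}

We need two facts, both consequences of condition (1) alone. The first is the usual interpolation of a tensor codeword from a set of columns.

\begin{prop}\label{prop:interp}
Let $\C_1,\C_2\in\AG(q,n,g)$. Suppose that $R\in\C_1(j)\otimes\F_q^n$ and $C\in\F_q^n\otimes\C_2(k)$ agree on $X\times B$, where $|X|>j$. Then some $Q\in\C_1(j)\otimes\C_2(k)$ equals $R$ on every row in $B$, and equals $C$ on every column in which $R$ and $C$ agree at more than $k$ rows of $B$.
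\end{prop}

\begin{proof}
Restriction to $X$ is injective on $\C_1(j)$, so it has a linear left inverse. That is, there are $u_x\in\C_1(j)$ with $f=\sum_{x\in X}f(x)u_x$ for all $f\in\C_1(j)$. Let $Q=\sum_{x\in X}u_x\otimes C(x,\cdot)$. For $y\in B$ we get $Q(\cdot,y)=\sum_{x\in X}R(x,y)u_x=R(\cdot,y)$. On a column as in the statement, $Q$ and $C$ are therefore codewords of $\C_2(k)$ that agree in more than $k$ places, so they are equal.
\end{proof}

A Reed-Solomon code takes arbitrary values on any small set of coordinates. The second fact says that an abstract code retains half of this freedom, outside a few exceptional coordinates.

\begin{prop}\label{prop:rank}
Let $\C\in\AG(q,n,g)$ and let $m$ be an integer with $2g+2\le m<n/2$. There is a set $Z\subseteq[n]$ with $|Z|\le m$ such that $\dim\C(2m)|_T\ge|T|/2$ for every $T\subseteq[n]\setminus Z$ with $|T|\le m$.
\end{prop}

\begin{proof}
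Write $r(T)=\dim\C(2m)|_T$. If $|T|=2m+1$, then $r(T)=\dim\C(2m)\ge|T|-g-1$. Deleting a coordinate lowers $r$ by at most one, so $r(T)\ge|T|-g-1$ for all smaller sets too. Let $Z$ be a largest set with $|Z|\le2m$ and $r(Z)\le|Z|/2$ (the empty set qualifies). Then $|Z|-g-1\le|Z|/2$, so $|Z|\le2g+2\le m$. If a set $T$ as in the statement had $r(T)<|T|/2$, then $Z\cup T$ would be a larger such set, because $r(Z\cup T)\le r(Z)+r(T)$.
\end{proof}

\begin{theorem}\label{thm:robust}
Let $q$ be a prime power and let $n,\ell,g$ be non-negative integers with $n\ge100(\ell+g+1)$. For all $\C_1,\C_2\in\AG(q,n,g)$, the pair $(\C_1(\ell),\C_2(\ell))$ is $\frac1{200}$-robust.
\end{theorem}

The main theorem of Garg, Sudan and Wu~\cite[Theorem 2.4]{GSW} asserts $\rho$-robustness when $\ell>\max\{c_0,g\}$ and $n>c_0(\ell+g)^2$, and their proof gives $\rho=1/200$ and $c_0=15$. These hypotheses imply $n>240(\ell+g)\ge100(\ell+g+1)$, so Theorem~\ref{thm:robust} contains their theorem, constants included. We have not optimized the factor $100$, and we do not claim the full range of rates that~\cite{PS,GS} reach for Reed-Solomon codes and codes on curves.

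\section{Proof of Theorem~\ref{thm:robust}}

As in~\cite{GSW}, we first treat a matrix with correct rows and a matrix with correct columns that nearly agree. Theorem~\ref{thm:robust} is deduced at the end of the section.

\begin{theorem}\label{thm:agree}
Let $n\ge100(\ell+g+1)$ and $\C_1,\C_2\in\AG(q,n,g)$. If $R\in\C_1(\ell)\otimes\F_q^n$ and $C\in\F_q^n\otimes\C_2(\ell)$ are at distance $\epsilon=\delta(R,C)\le\frac1{100}$, then some $Q\in\C_1(\ell)\otimes\C_2(\ell)$ satisfies
\[\delta(Q,R)+\delta(Q,C)\le2\epsilon.\]
\end{theorem}

\begin{proof}
Put $m=\lfloor n/50\rfloor$. Then $m\ge2(\ell+g+1)$, so
\[n\ge50m,\qquad\ell<m,\qquad2g+2\le m.\]
An \emph{error} is an entry where $R\ne C$. A row or column is \emph{heavy} if it has more than $2n/3$ errors, and \emph{light} otherwise. There are at most $n^2/100$ errors, so at most $m$ rows and at most $m$ columns are heavy. The main step is to show that only these need correcting.

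\begin{lemma}\label{lem:light}
Some $Q\in\C_1(\ell)\otimes\C_2(\ell)$ equals $R$ on every light row and $C$ on every light column.
\end{lemma}

\begin{proof}
Let $Z_1,Z_2$ be the sets that Proposition~\ref{prop:rank} gives for $\C_1,\C_2$. Let $A$ be the set of light columns outside $Z_1$, and $B$ the set of light rows outside $Z_2$. Then $|A|,|B|\ge n-2m$. Since $n/3-2m>8m$,
\begin{equation}\label{eq:light}
\text{in every light column, $R$ and $C$ agree at more than $8m$ rows of $B$.}
\end{equation}

Let $S$ be the set of errors in $A\times B$, and let the \emph{weight} of a row or column be its number of points of $S$. Let $t\ge0$ be the least integer such that there are $3m$ columns in $A$, or $3m$ rows in $B$, each of weight at most $t$. The lemma and these definitions are symmetric under transposition, so we may assume that there is a set $X\subseteq A$ of $3m$ such columns. Let $B'\subseteq B$ be the set of rows of weight at least $t$. By minimality of $t$, we have $|B'|>|B|-3m>n/2$. Hence $tn/2\le|S|\le n^2/100$, which gives $t\le m$.

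We show that $t=0$ by estimating the dimension of
\[W=\bigl(\C_1(2m)\otimes\C_2(7m)\bigr)\big|_S.\]

\begin{claim}[Counting by columns]\label{claim:upper}
$\dim W\le3mt$.
\end{claim}

\begin{proof}
The columns in $X$ contain at most $3mt$ points of $S$. It suffices to show that any $E\in\C_1(2m)\otimes\C_2(7m)$ that vanishes at these points vanishes on all of $S$. For such an $E$, the matrices $ER$ and $EC$ agree on $X\times B$. By the product property, the rows of $ER$ lie in $\C_1(2m+\ell)$ and the columns of $EC$ lie in $\C_2(7m+\ell)$. Since $2m+\ell<|X|$ and $7m+\ell<8m$, Proposition~\ref{prop:interp} and~\eqref{eq:light} give a matrix that equals $ER$ on the rows in $B$ and $EC$ on the columns in $A$. So $E\cdot(R-C)=0$ on $A\times B$, which means that $E$ vanishes on $S$.
\end{proof}

\begin{claim}[Counting by rows]\label{claim:lower}
$\dim W\ge(6m+1)\,t/2$.
\end{claim}

\begin{proof}
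Since $|B'|>7m$, we have $\dim\C_2(7m)|_{B'}=\dim\C_2(7m)\ge7m-g>6m$. So there is a set $Y\subseteq B'$ of $6m+1$ rows with $\C_2(7m)|_Y=\F_q^Y$. For $y\in Y$, choose $v_y\in\C_2(7m)$ that is $1$ at $y$ and $0$ on the rest of $Y$. Given any $f_y\in\C_1(2m)$ for $y\in Y$, the codeword $\sum_{y\in Y}f_y\otimes v_y$ of $\C_1(2m)\otimes\C_2(7m)$ has $f_y$ as its row $y$, for each $y\in Y$.

Now pick $t$ points of $S$ in each row $y\in Y$, and let $T_y\subseteq A$ be the set of their columns. We have just shown that the restriction of $W$ to the chosen points is $\bigoplus_{y\in Y}\C_1(2m)|_{T_y}$. Each $T_y$ avoids $Z_1$ and has size $t\le m$, so each summand has dimension at least $t/2$.
\end{proof}

The two claims give $3mt+t/2\le3mt$, so $t=0$. In other words, $R=C$ on $X\times B$. By Proposition~\ref{prop:interp} and~\eqref{eq:light}, some $Q\in\C_1(\ell)\otimes\C_2(\ell)$ equals $C$ on every light column. On a light row, $Q$ and $R$ then agree in at least $n/3-m>\ell$ places, so they are equal. This proves Lemma~\ref{lem:light}.
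\end{proof}

Let $\alpha,\beta\le1/50$ be the fractions of heavy rows and of heavy columns. Add up the errors in heavy rows and the errors in heavy columns. At most $\alpha\beta n^2$ are counted twice, so
\[\epsilon\ge\tfrac23(\alpha+\beta)-\alpha\beta\ge\tfrac12(\alpha+\beta).\]
The codeword of Lemma~\ref{lem:light} therefore satisfies $\delta(Q,R)+\delta(Q,C)\le\alpha+\beta\le2\epsilon$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:robust}}]
Given $F$, take $R\in\C_1(\ell)\otimes\F_q^n$ and $C\in\F_q^n\otimes\C_2(\ell)$ nearest to $F$, and put $\sigma=\delta(F,R)+\delta(F,C)$. We must show that $\delta(F,\C_1(\ell)\otimes\C_2(\ell))\le100\sigma$. This is trivial if $\sigma>1/100$. Otherwise $\delta(R,C)\le\sigma\le1/100$, and the codeword $Q$ of Theorem~\ref{thm:agree} satisfies $\delta(F,Q)\le\delta(F,R)+\delta(R,Q)\le3\sigma$.
\end{proof}

\begin{thebibliography}{CHLT26}

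\bibitem[AS98]{AS}
S.~Arora and S.~Safra.
Probabilistic checking of proofs: A new characterization of NP.
\emph{Journal of the ACM}, 45(1), 1998.

\bibitem[BS06]{BSS}
E.~Ben-Sasson and M.~Sudan.
Robust locally testable codes and products of codes.
\emph{Random Structures \& Algorithms}, 28(4), 2006.

\bibitem[CHLT26]{CHLT}
Y.~Chen, M.~M.-Y.~Huang, Y.~Liu and E.-C.~Tang.
Cubical sheaf complexes with constant expansion with applications to asymptotically good qLTCs.
arXiv:2609.28028, 2026.

\bibitem[DEL$^+$22]{DELLM}
I.~Dinur, S.~Evra, R.~Livne, A.~Lubotzky and S.~Mozes.
Locally testable codes with constant rate, distance, and locality.
In \emph{STOC}, 2022.

\bibitem[DH26]{DH}
C.~Ding and M.-H.~Hsieh.
Uniform three-fold product expansion of algebraic-geometry codes over a fixed field.
arXiv:2611.08172, 2026.

\bibitem[DK94]{DK}
I.~Duursma and R.~K\"otter.
Error-locating pairs for cyclic codes.
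\emph{IEEE Transactions on Information Theory}, 40(4), 1994.

\bibitem[DSW06]{DSW}
I.~Dinur, M.~Sudan and A.~Wigderson.
Robust local testability of tensor products of LDPC codes.
In \emph{APPROX/RANDOM}, 2006.

\bibitem[GS25]{GS}
S.~Garg and A.~K.~Sengupta.
Robust local testability of tensor products of constant-rate algebraic geometry codes.
ECCC Report TR25-136, 2025.

\bibitem[GSW25]{GSW}
S.~Garg, M.~Sudan and G.~Wu.
Testing tensor products of algebraic codes.
In \emph{APPROX/RANDOM}, LIPIcs 353, 59:1--59:12, 2025.
Statement numbers refer to arXiv:2410.22606.

\bibitem[Pel92]{Pel}
R.~Pellikaan.
On decoding by error location and dependent sets of error positions.
\emph{Discrete Mathematics}, 106/107, 1992.

\bibitem[PK22]{PK}
P.~Panteleev and G.~Kalachev.
Asymptotically good quantum and locally testable classical LDPC codes.
In \emph{STOC}, 2022.

\bibitem[PS94]{PS}
A.~Polishchuk and D.~A.~Spielman.
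Nearly-linear size holographic proofs.
In \emph{STOC}, 1994.

\bibitem[Val05]{Val}
P.~Valiant.
The tensor product of two codes is not necessarily robustly testable.
In \emph{APPROX/RANDOM}, 2005.

\bibitem[WB86]{WB}
L.~R.~Welch and E.~R.~Berlekamp.
Error correction for algebraic block codes.
US Patent 4,633,470, 1986.

\end{thebibliography}

\end{document}
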